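\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shU}{\mathscr{U}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
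\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Connected automorphism groups in optimal dimension]
{The inverse Galois problem for connected algebraic groups in optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected group scheme of finite type over any field, with Lie algebra of dimension $l$. We realize $G$ as the connected automorphism group scheme of a normal projective variety of dimension $l+1$, with generically free action. For non-smooth $G$ we also reach the least possible dimension $l$, at the price of normality. Examples show that in general this price must be paid, and that smooth varieties may require dimension exponential in $l$. The proofs rely on torsors without non-constant functions, a Bertini theorem for torsors, and vector bundles on non-separated curves.
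\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a field $k$ of characteristic $p\geq 0$. By a \emph{variety} we mean a separated, geometrically integral $k$-scheme of finite type. The automorphism functor of a projective variety $X$ is representable \cite{MO}. Its neutral component $\Aut^0_X$ is a connected \emph{algebraic group}, meaning a connected group scheme of finite type, which need not be smooth if $p>0$.

Brion and Schr\"oer (\cite{BS}, Theorem 2.1) proved that every connected algebraic group $G$ occurs in this way, with generically free action. If $G$ is smooth of dimension $n$, their variety is normal of dimension $\max(2n,3)$; the case of smooth groups over perfect fields goes back to \cite{Br14}. If $G$ is not smooth, their construction gives no bound on the dimension, and the variety is usually not normal (\cite{BS}, Remark 5.3). Florence \cite{Fl} then showed that every linear algebraic group is the full automorphism group scheme of a smooth projective variety. He obtains it by blowing up a large projective space built from representations of the group.

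This paper addresses the question: \emph{How small can $X$ be, and how good can its singularities be in that dimension?} The relevant invariant is
$$
l=\dim_k\Lie(G).
$$
Indeed, $\Lie(G)$ injects into the tangent space at any point with trivial stabilizer, so a generically free action forces $\dim(X)\geq l$ (compare \cite{Br22}). For infinitesimal commutative trigonalizable groups over perfect fields, Gouthier \cite{Go} showed that this is the only obstruction to generically free \emph{rational} actions. Our main result applies to all connected groups and all fields, and prescribes the whole of $\Aut^0_X$:

\begin{maintheorem}
(See Thm.\ \ref{thm:main})
Let $G$ be a connected algebraic group. Consider the projective varieties $X$ with $\Aut^0_X=G$ and generically free action.
\begin{enumerate}
\item There is a normal such $X$ in every dimension $d\geq l+1$.
\item If $G$ is not smooth, there is such an $X$ of dimension $d$ if and only if $d\geq l$.
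\end{enumerate}
\end{maintheorem}

For smooth groups this lowers $\max(2n,3)$ to $n+1$. For non-smooth groups it determines the optimal dimension for each individual $G$, and provides normality one dimension higher. We do not discuss which smooth groups occur in dimension $n$ itself.

If $p=0$, the varieties in (1) can be chosen smooth. One would like to have smoothness in every characteristic, or at least normality in (2). Neither is possible:

\begin{maintheorem}
(See Section \ref{sec:lower})
Suppose $p>0$.
\begin{enumerate}
\item For each $l\geq 1$, some connected $G$ acts generically freely on no geometrically normal projective variety of dimension $l$.
\item For each $l\geq 4$, some connected $G$ acts faithfully on no smooth projective variety of dimension less than $p^{l-3}$.
\item If $[k:k^p]=\infty$, then for each $r$ some smooth connected $G$ with $l=2$ acts faithfully on no smooth projective variety of dimension at most $r$.
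\end{enumerate}
\end{maintheorem}

All these groups are affine, so the bounds also apply to the varieties of \cite{Fl}. We do not know whether, over a fixed algebraically closed field of characteristic $p>0$, the least dimension of a smooth realization is bounded in terms of $l$.

The idea of the proof is to let $X$ contain $G$-torsors whose union has only constant functions, and whose bases carry many differential forms. Then every vector field is tangent to the orbits and has constant coefficients. Applied to the quotients of $X$ by all Frobenius kernels, this gives $\Aut^0_X=G$.

To reach small dimensions we cut a large torsor by invariant hypersurfaces, as in the Godeaux--Serre construction and in \cite{KV}. Bassan \cite{Ba} recently bounded the singular loci of generic sections of this kind, in order to realize finite group schemes as fundamental group schemes. We need a version that also works over finite fields. For this we perturb equations by $p$-th powers, a device taken from Poonen \cite{Po}.

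Normality is the hardest point, because actions of non-smooth groups need not lift to normalizations. They do extend across subsets of codimension two. So we construct, for a smooth quotient of $G$, a torsor over a \emph{surface} whose total space has a projective completion without boundary divisors. This uses a projective line with doubled points, familiar from torus actions of complexity one \cite{HS}.

\medskip
The paper is organized as follows. Section \ref{sec:prel} contains the criterion for $\Aut^0_X=G$, and Section \ref{sec:bertini} the Bertini theorem. In Section \ref{sec:main} we prove the main result, apart from normality for non-smooth groups. That case is settled in Section \ref{sec:normal}, with the torsors built in Section \ref{sec:small}. The lower bounds occupy Section \ref{sec:lower}.

\section{Preliminaries}
\label{sec:prel}

Unless said otherwise, $G$ is a connected algebraic group, and we set
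$$
n=\dim(G),\qquad l=\dim_k\Lie(G),\qquad \delta=l-n.
$$
Thus $G$ is smooth exactly when $\delta=0$. For $p>0$ let $G_s$ be the kernel of the $s$-fold relative Frobenius. The quotient $G/G_s$ is smooth for large $s$ (\cite{SGA3}, Expos\'e $\mathrm{VII_A}$, Proposition 8.3).

An action is \emph{free} if all geometric points have trivial stabilizer schemes, and \emph{generically free} if it is free on a dense stable open set. An open set is \emph{big} if its complement has codimension at least two. Recall that the quotient of a (quasi-)projective scheme by a finite group scheme is (quasi-)projective and commutes with flat base change, and that the quotient map is a torsor if the action is free. We fix a smooth projective curve $\Gamma$ of genus at least two with a rational point.

\begin{lemma}
\label{lem:P}
Let $G$ be an algebraic group that is affine or connected, and $c\geq 0$. There is a smooth projective $G$-variety $P$ with a stable open set $P^0$ such that $G$ acts freely on $P^0$, the set $P^0(k)$ is non-empty, and $\codim(P\smallsetminus P^0)>c$.
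\end{lemma}

\begin{proof}
Suppose first that $c=0$. If $G\subset\GL_m$, take $P=\PP(\Mat_m\oplus k)$ and $P^0=\GL_m$. If $G$ is connected, it has a normal affine subgroup scheme $L$ such that $G/L$ is an abelian variety (\cite{Mi}, Theorem 8.28). Embed $L\subset\GL_m$ and take the projective bundle $G\times^L\PP(\Mat_m\oplus k)$ over $G/L$, with the open set $G\times^L\GL_m$. For general $c$, take the product of $c+1$ copies, and the open set where at least one coordinate lies in $P^0$.
\end{proof}

Our varieties will be recognized by the following criterion.

\begin{proposition}
\label{prop:criterion}
Let $X$ be a projective $G$-variety, and $X^0$ a dense stable open set on which $G$ acts freely. Suppose that
\begin{enumerate}
\item $H^0(X^0,\O_X)=k$;
\item there is an invariant morphism $\varphi:X^0\to\Gamma^c$ which, on some dense stable open set, is a $G$-torsor followed by an \'etale morphism.
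\end{enumerate}
Then $\Aut^0_X=G$.
\end{proposition}

\begin{proof}
We may assume $k=k^\alg$. The action makes $G$ a subgroup scheme of $G'=\Aut^0_X$. We first compare Lie algebras.

Let $\theta\in H^0(X,\Theta_X)=\Lie(G')$, and let $\omega,\omega'$ be linearly independent regular $1$-forms on $\Gamma$. For each component $\varphi_i$ of $\varphi$, the functions $\langle\theta,\varphi_i^*\omega\rangle$ and $\langle\theta,\varphi_i^*\omega'\rangle$ are constant by (1). The second is the first multiplied by the non-constant function $\varphi_i^*(\omega'/\omega)$, so both vanish. By (2), $\theta$ is generically tangent to the fibers of a $G$-torsor. Hence $\theta=\sum f_j\xi_j$, where the $\xi_j$ form a basis of $\Lie(G)$ and the $f_j$ are rational functions. As the action on $X^0$ is free, the $\xi_j$ define a surjection $\Omega^1_{X^0}\to\O_{X^0}^{\oplus l}$. Pairing $\theta$ with local lifts of the standard basis shows that the $f_j$ are regular on $X^0$, hence constant. Thus $H^0(X,\Theta_X)=\Lie(G)$, which settles the case $p=0$.

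Let $p>0$. We prove $G'_s=G_s$ by induction, starting with $s=0$. If this holds for $s$, then $G'/G_s$ acts on $X/G_s$. We claim that this action is faithful. Suppose $g\in G'(R)$ acts trivially on $(X/G_s)_R$, for some $k$-algebra $R$. Since $X^0\to X^0/G_s$ is a torsor, there is a morphism $u:X^0_R\to G_s$ with $g(x)=u(x)\cdot x$. Now $G_s$ is affine and $H^0(X^0_R,\O)=R$, so $u\in G_s(R)$. By schematic density $g=u$, which proves the claim.

The $G/G_s$-variety $X/G_s$ again satisfies our hypotheses, so its vector fields form $\Lie(G/G_s)$. By the claim, $G/G_s\subset G'/G_s$ have the same Lie algebra, hence the same first Frobenius kernel. This means $G_{s+1}=G'_{s+1}$. It follows that $G$ and $G'$ have the same complete local ring at the origin. So $G$ is open in the connected group $G'$, and $G=G'$.
\end{proof}

The next lemma replaces general position arguments, which are unavailable over finite fields.

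\begin{lemma}
\label{lem:pencil}
Let $Z$ be a dense open set in a projective variety $\bar Z$ of positive dimension, with $\shL$ ample on $\bar Z$ and $\shF$ locally free on $Z$. Let $\sigma_i\in H^0(Z,\shF\otimes\shL^{j_i})$, $i=1,2$, be generically independent sections that vanish along no common prime divisor. Let $\Delta\subset Z$ be a finite set of closed points where $\sigma_1\neq0$.

Then there is a closed set $\Sigma\subset Z$ of codimension at least two with the following property. For all large $m_1,m_2$ there are $w_i\in H^0(\bar Z,\shL^{m_i})$ such that $w_1\neq0$ and $w_2=0$ at each point of $\Delta$, and such that $w_1^e\sigma_1+w_2^e\sigma_2$ has no zero outside $\Sigma$ whenever $e\geq1$ and $em_1+j_1=em_2+j_2$.
\end{lemma}

\begin{proof}
Consider a closed set of $\bar Z$ and finitely many points outside it. By Serre vanishing, there are sections of two consecutive powers of $\shL$ that vanish on the set and at none of the points. The monomials involving both sections have one and the same zero set, and occur in all large degrees.

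Among the prime divisors along which $\sigma_1\wedge\sigma_2$ vanishes, let $D_2$ be the union of those along which $\sigma_1$ vanishes, and $D_1$ the union of the others. By the preceding paragraph we can make the following choices, with zero sets independent of the degrees. Take $w_2\neq 0$ vanishing on $D_1\cup\Delta$, but on no component of $D_2$. Then take $w_1$ vanishing on $D_2$, but at no point of $\Delta$ and on no component of $V(w_2)$. A zero of $w_1^e\sigma_1+w_2^e\sigma_2$ lies in $V(w_1,w_2)$, in $D_1\cap V(\sigma_1)$, in $D_2\cap V(\sigma_2)$, or in a non-divisorial component of $V(\sigma_1\wedge\sigma_2)$. Let $\Sigma$ be the union of these sets.
\end{proof}

\section{A Bertini theorem for torsors}
\label{sec:bertini}

Let $\bar Z$ be a projective variety, $Z\subset\bar Z$ a dense open set, and $\pi:E\to Z$ a $G$-torsor. Let $\alpha:Z\to A$ be a morphism to a smooth variety such that $\alpha\circ\pi$ is smooth. Then $E$ is smooth, and so is $Z$ by flat descent. Fix the following data:
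\begin{itemize}
\item a closed point $z\in Z$ with separable residue field;
\item a closed set $D\subset\bar Z$ not containing $z$;
\item an integer $c\geq\max(\delta,1)$ and vectors $a_1,\dots,a_c\in(\alpha^*\Theta_A)(z)$.
\end{itemize}
Using the rational point of $\Gamma$, we also view $z$ as a point of $\bar Z\times\Gamma^c$.

\begin{proposition}
\label{prop:bertini}
Assume one of the following:
\begin{itemize}
\item[(a)] $z$ is rational;
\item[(b)] $p>0$ and $c\geq\delta+1$, and $z$ is rational if $k$ is finite.
\end{itemize}
Then there is a closed subvariety $\bar B\subset\bar Z\times\Gamma^c$ of dimension $c$ through $z$ such that:
\begin{enumerate}
\item $\bar B\to\Gamma^c$ is \'etale at $z$, and the $a_i$ lie in the image of $\Theta_{\bar B}(z)$;
\item the pullback of $E$ to some neighborhood of $z$ in $\bar B$ is smooth over $k$;
\item $\bar B\cap(D\times\Gamma^c)$ has dimension at most $c-\codim(D)$;
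\item in case {\rm(b)}, the pullback of $E$ to some big open set of $\bar B\cap(Z\times\Gamma^c)$ is smooth over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sheaf $\Omega^1_{E/Z}$ is free of rank $l$. So the image of $\pi^*\Omega^1_Z$ in $\Omega^1_E$ is a subbundle of rank $\dim(Z)-\delta$. It descends to a locally free quotient $\shF$ of $\Omega^1_Z$. For a hypersurface $V(s)$, both $V(s)$ and its preimage in $E$ are smooth wherever $ds$ is non-zero in $\shF$. There the restricted torsor gives the quotient $\shF/ds$.

The subspace $K=\shF(z)^\vee\subset\Theta_Z(z)$ has codimension $\delta$. It surjects onto $(\alpha^*\Theta_A)(z)$, because $\alpha\circ\pi$ is smooth. Hence the $a_i$ have lifts $v_i$ that span $\Theta_Z(z)/K$. Let $e_1,\dots,e_c$ be a basis for the tangent space of $\Gamma^c$, and $\Lambda$ the span of the $(v_i,e_i)$. Now replace $\bar Z,Z,E,D$ by their products with $\Gamma^c$. Then $\Lambda+K=\Theta_Z(z)$, and we seek $\bar B$ with tangent space $\Lambda$.

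We cut by one hypersurface at a time. Suppose $\dim(Z)>c$. Choose an ample sheaf $\shL$, and a cotangent vector $\lambda\neq0$ at $z$ that annihilates $\Lambda$. Its image in $\shF(z)$ is non-zero.

In case (a), take a section $s$ of a large power of $\shL$ with $s(z)=0$ and $ds(z)=\lambda$ that vanishes on no component of $D$. The irreducible component of $V(s)$ through $z$, with reduced structure, has a smooth rational point and is therefore a variety. Replace $\bar Z$ by this component, $D$ by its trace, and $Z$ by the open part of its trace where $ds\neq0$ in $\shF$. The equality $\Lambda+K=\Theta_Z(z)$ persists, so induction gives (1)--(3).

In case (b) we choose $s$ with more care. The rank of $\shF$ is now at least two. Each section $t$ of $\shL^{pj}$ has a well-defined differential $dt\in H^0(Z,\shF\otimes\shL^{pj})$. Choose such a section $t_1$ with $t_1(z)=0$ and differential $\lambda$ at $z$. By prescribing finitely many first-order jets, choose a second one $t_2$ such that $dt_2$ is independent of $dt_1$ at $z$, and vanishes along no prime divisor along which $dt_1$ does. Apply Lemma \ref{lem:pencil} to $dt_1,dt_2$ and $\Delta=\{z\}$, and put
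$$
t=w_1^pt_1+w_2^pt_2\in H^0(\bar Z,\shL^{pm}),\qquad s=t+u^p,
$$
where $u\in H^0(\bar Z,\shL^m)$ vanishes at $z$. Then $s(z)=0$, and $ds(z)$ is a non-zero multiple of $\lambda$. The zeros of $ds=dt$ in $\shF$ lie in a closed set $\Sigma$ of codimension at least two, which does not depend on $m$.

Pick a closed point on each component of $D$ and of $\Sigma\smallsetminus\{z\}$. For large $m$ we can make $s$ non-zero at these points, by letting $u$ vanish exactly at those where $t$ does not. If $k$ is infinite, take $u$ general. The sections $t+u^p$ are then Zariski dense in the linear system that they span. This system defines a quasi-finite morphism on $\bar Z\smallsetminus\{z\}$, and $\dim(Z)\geq2$. By Bertini's irreducibility theorem (\cite{Jo}, \S6), $V(s)$ is geometrically irreducible. If $k$ is finite, $z$ is rational. So in both cases the reduced component through $z$ is a variety, and we proceed as in (a).

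The set discarded in this step avoids $z$ and has codimension at least two in $V(s)$. In all later steps we treat its closure as an additional set $D$. Its trace on $\bar B$ then still has codimension at least two, which gives (4).
\end{proof}

\section{The main result and a first construction}
\label{sec:main}

Here is the precise statement of our main result.

\begin{theorem}
\label{thm:main}
Let $G$ be a connected algebraic group of dimension $n$ over a field $k$, and $l=\dim_k\Lie(G)$. For each $d\geq\max(l,n+1)$ there is a projective variety $X$ of dimension $d$ with $\Aut^0_X=G$ and generically free action. If $d\geq l+1$, one may choose $X$ normal, and even smooth if $p=0$.
\end{theorem}

Note that $\max(l,n+1)=l$ for non-smooth $G$. Applying the theorem to groups of height one, we obtain a quantitative form of \cite{BS}, Corollary 2.2:

\begin{corollary}
Suppose $p>0$. Each restricted Lie algebra of dimension $l\geq1$ is isomorphic to $H^0(X,\Theta_X)$ for a projective variety $X$ of dimension $l$, and also for a normal projective variety $X$ of dimension $l+1$.
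\end{corollary}

In this section we prove the theorem, except for normality when $G$ is not smooth. Put $c=d-n\geq\max(\delta,1)$. Choose $N=G_s$ such that $H=G/N$ is smooth, and put $q=p^s$. For $p=0$, let $N$ be trivial and $q=1$. Take $P^0\subset P$ as in Lemma \ref{lem:P}, and form the $H$-varieties $Q=P/N$ and $Q^0=P^0/N$. Let $\bar H$ be a projective completion of $H$, equivariant for left translations; an orbit closure in Lemma \ref{lem:P}, applied to $H$, will do.

\medskip\noindent
{\bf Step 1.}
Let $G$ act diagonally on $E=(H\times P^0)^{n+1}$, with coordinates $(h_i,x_i)$ for $0\leq i\leq n$. Dividing first by $N$ and then by $H$, we see that $E$ is a $G$-torsor over
$$
Z=H^n\times\big((P^0)^{n+1}/N\big),
$$
via $(h_0^{-1}h_1,\dots,h_0^{-1}h_n,\ h_0^{-1}\cdot[x_0,\dots,x_n])$. Let $\alpha=(\alpha_1,\dots,\alpha_n):Z\to H^n$ be the projection. The composite $E\to H^n$ is smooth.

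The invariant maps $y_i=h_i^{-1}\cdot[x_i]\in Q^0$ define, together with $\alpha$, a finite surjection $Z\to H^n\times(Q^0)^{n+1}$. So $Z$ is open in the normalization $\bar Z$ of $\bar H^n\times Q^{n+1}$ in the field $k(Z)$. Let $D\subset\bar Z$ be the set where some $y_i$ lies outside $Q^0$. It has codimension greater than $c$.

Let $z$ be the image of a rational point of $E$ with all $h_i=e$. Let $a_1\in\Lie(H)^n$ be a tuple whose entries form a basis of $\Lie(H)$, and let the other $a_i$ be zero. Proposition \ref{prop:bertini}(a) gives a projective variety $\bar B$ disjoint from $D\times\Gamma^c$. It also gives an open neighborhood $B$ of $z$, \'etale over $\Gamma^c$, such that the pullback $E_B$ is smooth. As $G$ is geometrically irreducible, $E_B$ is a variety of dimension $d$. Let $X$ be its closure in $(\bar H\times P)^{n+1}\times\Gamma^c$. This is a projective $G$-variety, by \cite{BS}, Lemma 1.1.

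\medskip\noindent
{\bf Step 2.}
Let $X_i\subset X$ be the open set where $h_i\in H$, and let $X^0$ be the union of the $X_i$. The morphism $y_i:X_i\to Q$ takes values in the closed set $y_i(\bar B)\subset Q^0$, since it does so on $E_B$. Hence $x_i\in P^0$ on $X_i$, and $G$ acts freely on $X^0$.

\begin{lemma}
We have $H^0(X^0,\O_X)=k$.
\end{lemma}

\begin{proof}
We may assume $k=k^\alg$. Let $f$ be regular on $X^0$. Then $f^q$ is $N$-invariant, so it is a function on $E_B/N$, which the coordinate $h_i$ identifies with $H\times B$. Since $h_i:X_i\to H$ is proper, $f^q$ is integral over each local ring of $H$. Now $k(H)$ is algebraically closed in $k(H\times B)$, and $H$ is normal. Thus $f^q=\phi_i(h_i)$ for a regular function $\phi_i$ on $H$, and
$$
\phi_0(h)=\phi_i(h\,\alpha_i(b))\quad\text{for all $h\in H(k)$, $b\in B(k)$ and $1\leq i\leq n$.}
$$
Taking $b=z$ gives $\phi_i=\phi_0$. So all $\alpha_i:B\to H$ factor through the smooth subgroup of elements that fix $\phi_0$ under right translation. By the choice of $a_1$, this subgroup has Lie algebra $\Lie(H)$, hence equals $H$. Therefore $\phi_0$ and $f$ are constant.
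\end{proof}

Proposition \ref{prop:criterion} now gives $\Aut^0_X=G$. Step 2 applies unchanged to any projective $G$-variety with an equivariant birational morphism to $X$ that is an isomorphism over $E_B$. For smooth $G$ we may take the normalization (\cite{Br17}, Proposition 2.5.1), and for $p=0$ a functorial resolution (\cite{Ko}, Proposition 3.9.1 and Theorem 3.36).

\section{Torsors with small boundary}
\label{sec:small}

In this section $p>0$. Our goal is the following result.

\begin{theorem}
\label{thm:small}
Let $H$ be a smooth connected affine group whose geometric unipotent radical is defined and split over $k$. There is a normal projective $H$-variety $Y$ with an ample linearized invertible sheaf, and a big stable open set $Y^0\subset Y$ that is an $H$-torsor over a smooth quasi-projective surface $B$. If $k$ is finite, we may assume $Y^0(k)\neq\emptyset$.
\end{theorem}

We first reduce to a Borel subgroup over a curve. We then deal with its torus by doubling points of the curve, and with its unipotent part by an induction that uses $p$-th powers. The last step is to prove finite generation of a section ring. We write $\Tot(\shV)$ for the vector bundle with sheaf of sections $\shV$.

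\medskip\noindent
{\bf Step 1.}
Let $T_0\subset H$ be a maximal torus, and $w$ the finite \'etale scheme of Borel subgroups containing it. This is a torsor under the Weyl group $W$. We need a finite subgroup scheme $F\subset N_H(T_0)$, an $F$-torsor $\tilde C$ over a smooth projective curve $C$, and an equivariant morphism $\tilde C\to w$.

If $k$ is finite, Lang's Theorem lets us choose $T_0$ with $w(k)\neq\emptyset$, and we take $F$ trivial and $C=\PP^1$. If $k$ is infinite, choose a finite $F$ that surjects onto $W$ (\cite{Br15}, Theorem 1.1), and apply Lemma \ref{lem:P} to $F$ with $c=1$. Then $(w\times P)/F$ is a projective variety in which $(w\times P^0)/F$ is smooth and big. Take for $C$ a general complete intersection curve.

The automorphism group scheme of the $H$-torsor $E=H\times^F\tilde C$ is the twist of $H\times C$ by $\tilde C$. The map $\tilde C\to w$ singles out a Borel subgroup scheme $\shU\rtimes T$ in it. The torus $T$ is constant along $C$, because $F$ acts on $T_0$ through $W$ and the induced $W$-torsor is $w\times C$.

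Fix a Borel subgroup $J\in w(k^\alg)$. Choose a smooth connected curve $C_1$, finite over $C_{k^\alg}$, that lifts to the fiber of $\tilde C_{k^\alg}$ over $J$. On $C_1$, the triple $(E,\shU,T)$ becomes the constant triple $(H,R_u(J),T_0)$.

The group $\shU$ has a $T$-stable central filtration whose quotients $\shV$ are vector bundles with linear $T$-action that become trivial on $C_1$. To see this, consider the unipotent radical $U$ of a Borel subgroup in $w(k^\sep)$. Filter $U/R_u(H)$ by the height of roots. By the main result of \cite{Mc}, the split unipotent group $R_u(H)$ has a filtration by normal $k$-subgroups of $H$ whose quotients are vector groups with linear $H$-action. Refine each of these modules by iterated $U$-invariants. The resulting filtrations and linear structures are compatible with the Galois group and with $N_H(T_0)$, so they descend to $\shU$.

\medskip\noindent
{\bf Step 2.}
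Choose a non-zero \'etale algebra of the form $k'=k[\theta]$ with a surjection $\Res_{k'/k}\GG_m\to T$. This is possible because every torus is a quotient of a quasi-trivial one, and the fields involved may be enlarged until they are the residue fields of distinct points on the affine line. Put $\Delta_0=\Spec(k')\cup\{\infty\}\subset\PP^1$, and let
$$
\tau:\PP^1\smallsetminus\Delta_0\longrightarrow T
$$
be the image of $t-\theta$. For each non-trivial geometric character $\chi$ of $T$, the function $\chi\circ\tau$ is a non-trivial monomial in the conjugates $t-\theta_\sigma$. In particular it is non-constant.

Let $\DD$ be the non-separated curve obtained by gluing two copies of $\PP^1$ along $\PP^1\smallsetminus\Delta_0$. Choose a finite morphism $\rho:C\to\PP^1$, and put
$$
C'=C\times_{\PP^1}\DD,\qquad \shM=\rho^*\O(1),\qquad \Delta=\rho^*\Delta_0.
$$
Let $\epsilon:C'\to C$ be the projection. Gluing two copies of $E,\shU,\shV$ by the action of $\tau\circ\rho$, we obtain $E',\shU',\shV'$ on $C'$. Fix a divisor $\bb$ on $C'$ that is the pullback of a closed point of $\PP^1\smallsetminus\Delta_0$.

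Call an invertible sheaf $\shN$ on $C'$ \emph{admissible} if some positive power comes from $\DD$. Call it \emph{positive} if the invertible sheaf $\epsilon_*\shN$, which is the intersection of its restrictions to the two copies of $C$, has positive degree. In that case $\deg\epsilon_*(\shN^q\otimes\shL)$ tends to infinity with $q$, for any invertible $\shL$.

\begin{lemma}
\label{lem:filtration}
There are quotients $\shU'=\shU_m\to\dots\to\shU_0=1$ such that each $\shU_i\to\shU_{i-1}$ has as kernel a central admissible line bundle $\shL_i$, and has a scheme-theoretic section over $C'\smallsetminus\bb$.
\end{lemma}

\begin{proof}
Over the affine curve $C\smallsetminus\bb$, the $\shV$-torsors between successive quotients of $\shU$ have $T$-equivariant sections, because $T$ is linearly reductive. These sections glue. So it suffices to filter each $\shV'$ by subbundles with admissible invertible quotients, in such a way that the filtration splits over $C'\smallsetminus\bb$.

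View $\shV'$ as a pair of bundles $\shV_1,\shV_2$ of rank $r$ on $C$ that agree outside $\Delta$. At each $x\in\Delta$, with uniformizer $\pi_x$, choose an \emph{adapted basis}: a local basis $v_1,\dots,v_r$ of $\shV_1$ such that the $\pi_x^{e_i(x)}v_i$ form a basis of $\shV_2$, with $e_1(x)\leq\dots\leq e_r(x)$. Then:
\begin{itemize}
\item[$(*)$] a positive power of $\det\shV_1$, and each of the divisors $\sum_xe_i(x)x$, is a pullback from $\PP^1$.
\end{itemize}
Indeed, $\det\shV_1$ becomes trivial on $C_1$, so it has finite order. After a separable extension that splits $T$, the $e_i(x)$ are the orders of the functions $\chi\circ\tau\circ\rho$, where $\chi$ runs through the weights of $\shV$.

We treat all bundles satisfying $(*)$ by induction on $r$. For $r=1$, the condition implies admissibility. Let $r\geq2$. Choose a section $\sigma_1$ of a large $\shM$-twist of $\shV_1$ that agrees with $v_1$ to high order at each $x\in\Delta$. Choose a section $\sigma_2$ of a larger twist, generically independent of $\sigma_1$, that vanishes to high order along $\Delta$ but at no zero of $\sigma_1$. Lemma \ref{lem:pencil} gives a nowhere vanishing section $s=w_1\sigma_1+w_2\sigma_2$ of some $\shV_1\otimes\shM^j$, and $s,v_2,\dots,v_r$ is again an adapted basis at each $x\in\Delta$.

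So $s$ spans a line subbundle $\shL\subset\shV'$, equal to $\shM^{-j}$ on the first copy of $C$ and to $\shM^{-j}(-\sum e_1(x)x)$ on the second. It is admissible, and $\shV'/\shL$ satisfies $(*)$. The adapted bases show that $\shL\subset\shV'$ has retractions locally over $C$. Since $C\smallsetminus\bb$ is affine, it has one over $C'\smallsetminus\bb$.
\end{proof}

\noindent
{\bf Step 3.}
The following lemma is the heart of the construction.

\begin{lemma}
\label{lem:tower}
Let $\shN$ be a positive admissible sheaf on $C'$. There is a $\shU'$-torsor $S\to\Tot(\shN)$ with a finite $C'$-morphism $S\to\Tot(\shN_0\oplus\dots\oplus\shN_m)$, where all $\shN_i$ are positive and admissible.
\end{lemma}

\begin{proof}
Let $O$ be the semilocal ring of $C'$ at $\bb$, and $\varpi\in O$ an equation for $\bb$. Put $K=O[1/\varpi]$. Trivialize $\shN$ and the $\shL_i$ over $O$, and let $\beta$ be the tautological section of $\shN$ on $\Tot(\shN)$. Each element of $\shU_i(K[\beta])$ defines a $\shU_i$-torsor $S_i$, by gluing the trivial torsors over $C'\smallsetminus\bb$ and over a neighborhood of $\bb$. Write $A_i$ for the coordinate ring of $S_i$ over $O$.

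We construct inductively such torsors $S_i$, together with sections $v_1,\dots,v_i,u_i$ on $S_i$ of positive admissible sheaves, subject to two conditions:
\begin{enumerate}
\item the sections define a finite morphism to the total space of the sum of these sheaves;
\item $u_i$ is congruent modulo $\varpi A_i$ to an element of $O[\beta]$.
\end{enumerate}
Start with $S_0=\Tot(\shN)$ and $u_0=\beta$. Suppose $S_{i-1}$ is constructed. Write $u=u_{i-1}$, let $\shL$ be the sheaf of which it is a section, and let $u\equiv\phi\in O[\beta]$ as in (2).

Lift the gluing element to $\shU_i$. By Lemma \ref{lem:filtration}, the $\shL_i$-torsor $S_i\to S_{i-1}$ has a fiber coordinate $g$ over $C'\smallsetminus\bb$. Over $O$ we have $A_i=A_{i-1}[g']$. The two coordinates are related by
$$
g=g'+\xi+\gamma,
$$
where $\xi\in A_{i-1}[1/\varpi]$ is fixed, and $\gamma\in K[\beta]$ can be prescribed through the choice of the lift. Take $e\geq1$ so large that $f=\varpi^e\xi$ lies in $\varpi A_{i-1}$ and $\shL_i(e\bb)$ is positive. Note that $f$ is a global section on $S_{i-1}$ of $\O(D)$, for some divisor $D$ on $C'$ disjoint from $\bb$.

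Let $q\geq e$ be a large power of $p$, and choose $\gamma=\phi^q/\varpi^e$. Then $g$ extends to a global section $u_i$ of $\shL_i(e\bb)$, which over $O$ reads
$$
u_i=\varpi^eg'+f+\phi^q.
$$
This gives (2). Since $\shL$ is positive and $q$ is large, there are sections $a$ of $\shL^q\otimes\shL_i(e\bb)^{-1}$ and $a'$ of $\shL^q(-D)$ on $C'$, both congruent to $1$ modulo $\varpi^e$. Consider the section $y=u^q+a'f$ of $\shL^q$. As $u^q\equiv\phi^q$ modulo $\varpi^q$, we have
$$
y-au_i\in\varpi^e(-ag'+A_{i-1}).
$$
So $y-au_i$ comes from a section $v_i$ of $\shL^q(-e\bb)$, a sheaf that is admissible, and positive for large $q$. Over $O$ the section $v_i$ is a fiber coordinate for $S_i\to S_{i-1}$, and over $C'\smallsetminus\bb$ the section $u_i$ is one. Moreover, $y$ is a linear combination of $u_i$ and $v_i$.

For (1) it remains to show that $u$ is integral over $\O_{C'}[v_1,\dots,v_{i-1},y]$. We work on the members of a fixed finite affine covering of $C'$ that trivializes the sheaves involved. By induction there is an equation
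$$
f^r+c_1(u)f^{r-1}+\dots+c_r(u)=0,
$$
where the $c_j$ are polynomials over $\O_{C'}[v_1,\dots,v_{i-1}]$ that do not depend on $q$. Multiply by $(a')^r$ and substitute $a'f=y-u^q$. If $q$ exceeds the degrees of all $c_j$, the result is an equation for $u$ with leading term $\pm u^{qr}$.
\end{proof}

\noindent
{\bf Step 4.}
Let $\Delta_1,\Delta_2\subset C'$ be the two copies of $\Delta$. Apply Lemma \ref{lem:tower} to $\shN=\shM(\Delta_2)$. The smooth surface $B'=\Tot(\shN)$ is glued from the bundles $\Tot(\shM)$ and $\Tot(\shM(\Delta))$ over $C$. Let $I$ be the part of the zero section of the latter that lies over $\Delta$. Then $\Tot(\shM)$ is the chart of the blow-up of $I$ on which the exceptional divisor equals the pullback of $\Delta$. Hence $B=B'\smallsetminus I$ is open in this blow-up. In particular $B$ is quasi-projective, and some sheaf $\shA=\shM^{j_0}(-\Delta_1)$ is ample on it. Note that $\shA$ comes from $\DD$.

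Twisting the pullback of $E'$ by $S$, we get an $H$-torsor $Y'\to B'$. Let $Y^0$ be its restriction to $B$. If $k$ is finite, then $B$ has a rational point, and so has $Y^0$ by Lang's Theorem.

The Borel subgroup scheme $\shU'\rtimes T$ corresponds to an $H$-equivariant, $\shU'$-invariant morphism from $E'$ to the variety $\mathcal B$ of Borel subgroups of $H$. This induces an equivariant morphism $\psi:Y'\to\mathcal B$. Over $k^\alg$, the fiber $V'=\psi^{-1}(J)$ is a $J$-torsor over $B'$, and $Y^0_{k^\alg}=H\times^JV^0$, where $V^0$ is the part of $V'$ over $B$. For a scheme $V$ over $\DD$, put $R(V)=\bigoplus_{j\geq0}H^0(V,\shA^j)$.

\begin{lemma}
The algebra $R(V^0)$ is finitely generated, and its part of degree zero is $k^\alg$.
\end{lemma}

\begin{proof}
We work over $k^\alg$. Let $\mathcal T\to\DD$ be the $T$-torsor glued from two trivial ones by $\tau$. After base change to $C_1$, the fiber of $E'\to\mathcal B$ over $J$ is $\shU'\times_\DD\mathcal T$. So $V_1=V'\times_CC_1$ is isomorphic to $(S\times_\DD\mathcal T)\times_CC_1$. Raising the sections from Lemma \ref{lem:tower} to suitable powers, we get a finite surjection
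$$
V_1\longrightarrow V_2=\mathcal T\times_\DD\Tot(\shN_0'\oplus\dots\oplus\shN_m'),
$$
where the invertible sheaves $\shN'_i$ on $\DD$ have positive degree on both copies of $\PP^1$. Write $\shL_\chi$ for the sheaf on $\DD$ glued from two trivial ones by $\chi\circ\tau$. Then
$$
R(V_2)=\bigoplus_{\chi,\ j\geq0,\ e_i\geq0}H^0\Big(\DD,\ \shA^j\otimes\shL_\chi\otimes\bigotimes_i(\shN'_i)^{-e_i}\Big).
$$
Represent all these sheaves by divisors supported over $\Delta_0$, depending linearly on $(\chi,j,e)$. Each summand is then the Riemann--Roch space of a divisor on $\PP^1$ supported on $\Delta_0$. It is spanned by the Laurent monomials in the $t-\theta_\sigma$ that it contains, and containment is expressed by finitely many linear inequalities. By Gordan's Lemma, $R(V_2)$ is finitely generated. If a summand with $j=0$ is non-zero, then all $e_i=0$ for degree reasons, so $\chi\circ\tau$ is constant and $\chi$ is trivial. Thus $R(V_2)_0=k^\alg$.

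The morphisms $V_1\to V_2$ and $V_1\to V'$ are finite surjections of smooth integral schemes. Characteristic polynomials show that $R(V_1)$ is integral over both $R(V_2)$ and $R(V')$. As $R(V_1)$ lies in a finitely generated field, it is finite over $R(V_2)$, by finiteness of integral closure. The Artin--Tate Lemma now gives the assertion for $R(V')$. Finally $R(V')=R(V^0)$, because $V^0$ is big in $V'$.
\end{proof}

\emph{Proof of Theorem \ref{thm:small}.}
The sheaf $\shA$ is ample on $V^0$, since $V^0\to B_{k^\alg}$ is affine. So $V^0$ is open in the normal projective $J$-variety $V=\Proj R(V^0)$. It is big: otherwise, for large and divisible $j$, some rational section of $\O_V(j)$ would be regular on $V^0$ and have a pole on the boundary, whereas all elements of $R(V^0)_j$ are regular on $V$.

It follows that $Y^0_{k^\alg}$ is big in the normal variety $H\times^JV$, which is a bundle over $\mathcal B_{k^\alg}$. For suitable $j,j'>0$, the linearized sheaf $\shA^j\otimes\psi^*\omega_{\mathcal B}^{-j'}$ extends to an ample sheaf on this bundle. On $Y^0$, this sheaf is defined over $k$. The homogeneous spectrum $Y$ of its section ring is therefore a $k$-form of $H\times^JV$, and has the required properties.
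\qed

\section{Normality in the non-smooth case}
\label{sec:normal}

We now finish the proof of Theorem \ref{thm:main}. Suppose that $G$ is not smooth and that $d\geq l+1$. Then $p>0$ and $c=d-n\geq\delta+1\geq2$.

Choose a Frobenius kernel $N$ such that $H=G/N$ is smooth. Enlarging $N$ replaces $H$ by a Frobenius twist $H^{(p^s)}$. Over the perfect closure of $k$, Chevalley's structure theorem holds and unipotent radicals are defined and split, and these properties descend to some $k^{1/p^s}$. So we may assume that $H$ is an extension of an abelian variety by a group $L$ satisfying the hypotheses of Theorem \ref{thm:small}.

Apply that theorem to $L$ and multiply by $\PP^{c-2}$. We get a big open set $Y_L^0\subset Y_L$ that is an $L$-torsor over a smooth quasi-projective variety $B$ of dimension $c$. As $Y_L$ has an ample linearized sheaf, descent gives a normal projective $H$-variety $Y=H\times^LY_L$. Its big open set $Y^0=H\times^LY_L^0$ is an $H$-torsor over $B$.

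Take $P^0\subset P$ as in Lemma \ref{lem:P} for $G$, and put $Q^0=P^0/N$ and $Q=P/N$. The normal projective variety $Q$ has an ample $L$-linearized sheaf (\cite{Br18}, Theorem 5.2.1). Hence $Z'=(Y^0_L\times Q)/L$ exists and is projective over $B$. The variety $E=Y^0\times P^0$ is a $G$-torsor over the big open set $Z=(Y^0_L\times Q^0)/L$ of $Z'$, and $E\to B$ is smooth.

Let $\bar Z$ be a projective completion of $Z'$, and $D$ the closure of $Z'\smallsetminus Z$. Choose a closed point $z\in Z$ with separable residue field, rational if $k$ is finite. Apply Proposition \ref{prop:bertini}(b) with $A=B$, taking for $a_1,\dots,a_c$ a basis. The variety
$$
B_1=\bar B\cap(Z'\times\Gamma^c)
$$
is proper over $B$, and generically \'etale over both $B$ and $\Gamma^c$. Outside a closed set of dimension at most $c-2$, it maps to $Z$ and the pullback of $E$ is smooth. Remove from $B$ the image of this set, together with the locus over which $B_1\to B$ is not finite. Both have codimension at least two, so $Y^0$ remains big after this shrinking.

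Now $X^0=E\times_ZB_1$ is a smooth variety and a $G$-torsor over $B_1$, with $X^0/N=Y^0\times_BB_1$. Thus the equivariant morphism $f:X^0\to Y^0$ is finite and surjective. Let $X$ be the normalization of $Y$ in $k(X^0)$. It is a normal projective variety of dimension $d$, and contains $X^0$ as a big open set. Consequently
$$
H^0(X^0,\O_X)=k\qquad\text{and}\qquad X=\Spec_Y(j_*f_*\O_{X^0}),
$$
where $j:Y^0\to Y$ is the inclusion. The functor $j_*$ commutes with flat base change, in particular along the action and the projection $G\times Y\to Y$. So the $G$-linearization of the algebra $f_*\O_{X^0}$ extends to $j_*f_*\O_{X^0}$, that is, the $G$-action extends to $X$. Proposition \ref{prop:criterion} gives $\Aut^0_X=G$.
\qed

\medskip
The variety just constructed is smooth in codimension one, hence geometrically normal.

\section{Lower bounds}
\label{sec:lower}

In this final section $p>0$. We first show that normality really costs one dimension.

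\begin{proposition}
For each $l\geq1$ there is a connected commutative affine group $G$ with $\dim_k\Lie(G)=l$ that acts generically freely on no geometrically normal projective variety of dimension $l$.
\end{proposition}

\begin{proof}
Let $F$ be the Frobenius kernel of order $p^7$ in a one-dimensional commutative formal group of height three over the prime field. Put $G=F\times\GG_a^{l-1}$. We may assume $k=k^\alg$.

The group $F$ is unipotent, it is not killed by $p^2$, and $F[p]$ has order $p^3$. So it embeds neither into $\PGL_2\subset\GL_3$ nor into an elliptic curve. Hence it acts faithfully on no smooth projective curve.

Suppose that $G$ acts generically freely on a normal projective variety $X$ of dimension $l$. The $\GG_a^{l-1}$-invariants in $k(X)$ form the function field of a smooth projective curve $C$. Some dense open set of $X$ is a $G$-torsor (\cite{SGA3}, Expos\'e V, Th\'eor\`eme 8.1), so $F$ acts faithfully on $k(C)$. Given a closed point $y\in C$, choose a function whose only pole is $y$. On $X$ it has a pole along some prime divisor $D$, and then $\O_{C,y}=\O_{X,D}\cap k(C)$. The infinitesimal group $F$ stabilizes $\O_{X,D}$, hence also $\O_{C,y}$. So $F$ acts faithfully on $C$, a contradiction.
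\end{proof}

The two results on smooth varieties start from the same observation.

\begin{lemma}
\label{lem:weight}
Let $G$ be a connected algebraic group with a central subgroup $\GG_m$, acting faithfully on a smooth projective variety $X$ over a separably closed field. Then there is a smooth projective $G/\GG_m$-variety $Y$ with $\dim(Y)<\dim(X)$, carrying a $G$-linearized invertible sheaf on which $\GG_m$ has weight $\equiv1$ modulo $p$.
\end{lemma}

\begin{proof}
The fixed scheme of $\GG_m$ is non-empty and smooth. Let $X_0$ be one of its components; it is $G$-stable. Some weight of $\GG_m$ on the normal bundle is prime to $p$, since otherwise the smooth fixed scheme of $\mu_p$ would be all of $X$. Take for $Y$ the projectivization of the corresponding weight subbundle, with a suitable power of $\O_Y(1)$.
\end{proof}

Let $q=p^r$ with $r\geq1$, and $V=k[x]/(x^q)$. In the unit group of $V$, let $A$ be the subgroup scheme of height one whose Lie algebra is spanned by $x,x^p,\dots,x^{p^{r-1}}$. The substitutions $x\mapsto\lambda x+t$ with $t^q=0$ form a group $\alpha_q\rtimes\GG_m$. They preserve $k\oplus\Lie(A)$, hence the subgroup $\GG_m\times A$ of the unit group. So we may form
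$$
G=(\GG_m\times A)\rtimes(\alpha_q\rtimes\GG_m),
$$
a connected affine group with $n=2$ and $l=r+3$.

\begin{theorem}
Every smooth projective variety with a faithful action of this group $G$ has dimension at least $q=p^{l-3}$.
\end{theorem}

\begin{proof}
We may assume $k=k^\alg$. Apply Lemma \ref{lem:weight} to the central $\GG_m$, and call the resulting sheaf $\shL$. We must show $\dim(Y)\geq q-1$.

We use the grading defined by the second copy of $\GG_m$. By the theorem of Bia{\l}ynicki-Birula \cite{BB}, $Y$ contains a stable affine open set $\Spec(R)$, where $R=R_0[y_1,\dots,y_m]$ is a polynomial ring in homogeneous variables of positive degree. After shrinking $\Spec(R_0)$, the sheaf $\shL$ has a homogeneous generator $\sigma$ there. The infinitesimal groups $\alpha_q$ and $A$ act on $R$ and on $R\sigma$.

The action of $\alpha_q$ is a homomorphism $\rho:R\to R[t]/(t^q)$, homogeneous for $\deg(t)=1$. This action fixes $\sigma$, which has least degree in $R\sigma$. The element $x\in\Lie(A)$ acts by $f\sigma\mapsto(Df+yf)\sigma$, where $D$ is a derivation of degree one and $y\in R_1$. The element $1\in\Lie(\GG_m)$ of the center acts as the identity. So the relations $x^q=0$ and $x\mapsto x+t$ give
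$$
(D+y)^q=0,\qquad \rho(y)=y+t,\qquad \rho D=D\rho.
$$

It suffices to show that each $j$ with $1\leq j\leq q-1$ is the degree of some $y_i$. Suppose that $j$ is not. Then the subring $R'=R_0[y_i\mid\deg(y_i)<j]$ contains all elements of degree at most $j$. In particular it contains $y$ and is stable under $D$. As $R'$ is a polynomial ring, $\rho$ lifts to a homogeneous homomorphism of $R_0$-algebras $\tilde\rho:R'\to R'[t]$.

Reduction modulo $t^q$ is injective in degrees at most $j$. Hence $\tilde\rho(y)=y+t$, and $\tilde\rho D=D\tilde\rho$ holds on $R_0$ and on the variables of $R'$, therefore on all of $R'$. This gives
$$
0=\tilde\rho\big((D+y)^q(1)\big)=(D+y+t)^q(1)=t^q
$$
in $R'[t]$, a contradiction.
\end{proof}

The bound is attained by $\PP(V\oplus k)$. It exceeds $l+1$ as soon as $p\geq7$ or $l\geq6$. Over imperfect fields even smooth groups can require large dimension:

\begin{proposition}
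Suppose $[k:k^p]\geq p^r$ with $r\geq1$. There is a smooth connected commutative affine group $G$ of dimension two such that every smooth projective variety with a faithful $G$-action has dimension greater than $r$.
\end{proposition}

\begin{proof}
Choose $k'=k(t_1^{1/p},\dots,t_r^{1/p})$ of degree $p^r=m+1$. The group $U=(\Res_{k'/k}\GG_m)/\GG_m$ is smooth, affine, commutative and killed by $p$. So it has an \'etale isogeny onto $\GG_a^m$ (\cite{CGP}, Lemma B.1.10). For a power $q$ of $p$, let $G\subset\Res_{k'/k}\GG_m$ be the neutral component of the preimage of $\{(x,x^q,\dots,x^{q^{m-1}})\}$. It is smooth of dimension two, and contains $\GG_m$.

On any finite-dimensional subspace of $k[[x_1,\dots,x_m]]$, the substitution $x_i=x^{q^{i-1}}$ is injective for large $q$, as one sees from lexicographically least monomials. Apply this to the expansions at the origin of $U$ of the linear forms on $k'$, divided by a fixed form that does not vanish at $1$. We find that for large $q$, the group $G$ lies in no hyperplane of $k'$.

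We may now pass to $k^\sep$, so that $G(k)$ spans $k'$. Given a faithful action, take $Y$ and the weight $j\equiv1$ from Lemma \ref{lem:weight}. By Borel's Fixed Point Theorem, the fixed scheme $Y^G$ has a closed point, say with residue field $K\subset k^\alg$. The fiber of the sheaf at this point gives a character $\chi$ of $G_K$ of weight $j$. Since $G/\GG_m$ is unipotent, $\chi$ is geometrically the $j$-th power of the character defined by $k'\subset k^\alg$. So each $u\in G(k)$ satisfies $u^j\in K$ and $u^p\in k$, hence $u\in K$. This shows $k'\subset K$.

The independent differentials $dt_1,\dots,dt_r$ therefore lie in the kernel of $\Omega^1_{k/\mathbb F_p}\otimes_k K\to\Omega^1_{K/\mathbb F_p}$. By Cartier's equality (\cite{Ma}, Theorem 26.10), this kernel has the same dimension as $\Omega^1_{K/k}$. The latter is a quotient of $\Omega^1_{Y}\otimes K$, so $\dim(Y)\geq r$.
\end{proof}

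\end{document}
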